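\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\UO}{\textsf{UO}}
\newcommand{\TMO}{\textsf{TMO}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\best}{\operatorname{best}}

\begin{document}

\title{Near-Optimal Approximation Algorithm for Ultrametric and Tree Metric Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em tree metric} is the distance function of a set of points in an edge-weighted tree, and an {\em ultrametric} is a metric in which the two longest sides of every triangle are equal. We study the problem of deleting a minimum weight set of {\em outliers} from an $n$-point metric so that an ultrametric, or a tree metric, remains. Sidiropoulos, Wang and Wang gave approximation algorithms with ratios $3$ and $4$ for these two problems, and showed that a ratio below $2$ would yield the same ratio for {\sc Vertex Cover}. We show that the approximation threshold of both problems is $2$. Our algorithm is deterministic and has ratio $2+\varepsilon$ in time $2^{O(1/\varepsilon)}n^{O(1)}$, and hence ratio $2+1/\log n$ in polynomial time.
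The proof rests on a packing lemma that combines $2$-approximate solutions of clusters into a $2$-approximate solution of the whole instance. The same lemma improves the ratio for the complement of {\sc Maximum Agreement Subtree} from $3$ to $2$.
\end{abstract}

\section{Introduction}

A finite metric is a {\em tree metric} if it embeds isometrically into a tree with positive edge lengths. It is an {\em ultrametric} if, among any three points, the largest of the three distances occurs at least twice. Ultrametrics describe hierarchical clusterings, and tree metrics describe evolutionary trees. Measured distances rarely belong to either class, so one looks for the smallest correction that makes them fit. Corrections to the {\em distances} have been studied for the maximum error~\cite{ABFPT}, the total error~\cite{CDKPT} and the number of changed entries~\cite{CG,CFLM}.

This paper is about correcting the set of {\em points}. In {\sc Ultrametric Outliers} (\UO) the input is a metric on $n$ points with non-negative weights, and the task is to delete a set of points of minimum weight such that the rest is an ultrametric. In {\sc Tree Metric Outliers} (\TMO) the rest has to be a tree metric.

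Both problems were introduced by Sidiropoulos, Wang and Wang~\cite{SWW}. Ultrametrics and tree metrics are characterized by conditions on three and four points respectively, and the algorithms of~\cite{SWW} have the corresponding ratios $3$ and $4$. That paper also rules out every ratio below $2$ under the Unique Games Conjecture, through the hardness of {\sc Vertex Cover}~\cite{KR}. A recent preprint~\cite{OAI} obtains this hardness for {\sc Vertex Cover} from $\mathrm{P}\neq\mathrm{NP}$ alone. To our knowledge, no ratio below $3$ was known for either problem. The case of \UO{} with only two distinct distances is {\sc Cluster Vertex Deletion}. Even for this case it took a sequence of papers to go from $3$ to $5/2$~\cite{YWC}, to $9/4$~\cite{FJS}, and finally to $2$~\cite{ADFH}.

Our main result is a deterministic $(2+\varepsilon)$-approximation algorithm for \UO{} and for \TMO{}, with running time $2^{O(1/\varepsilon)}n^{O(1)}$. In particular the ratio $2+1/\log n$ is achieved in polynomial time. This determines the approximation threshold of both problems: every constant above $2$ is attainable, and no constant below $2$ is attainable unless it is attainable for {\sc Vertex Cover}. We do not decide whether the ratio $2$ itself can be reached in polynomial time.

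One ingredient of the proof is a packing lemma, which extends the algorithm of Aprile, Drescher, Fiorini and Huynh~\cite{ADFH} to the situation where every cluster has a deletion problem of its own inside it. As a second application we give a polynomial time $2$-approximation for deleting leaves from a collection of trees so as to make the trees identical. This is the complement of {\sc Maximum Agreement Subtree}. The earlier ratios we know of are $4$~\cite{AK} and $3$~\cite{BGNP}, and here too an improvement on $2$ would carry over to {\sc Vertex Cover}.

\smallskip
\noindent
{\bf Methods.} We share the use of undeletable points with the algorithm of Kumar and Lokshtanov~\cite{KL} for feedback vertex set in tournaments. They guess a small set of undeletable vertices that is spread over the part of the input kept by the optimum. These vertices sort all others, deleted or not, into blocks. What remains is a covering problem between the blocks and a separate problem inside each block. We form a block for every cluster of the unknown hierarchy. We guess a few kept points of the cluster, called {\em anchors}, and the block of the cluster consists of all points that look like one of the anchors at the scale of the cluster and above. The algorithm has three parts.

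The first part makes the guess affordable. If a cluster needs more than $k$ anchors, then the input contains a configuration of total weight $2k+1$ from which every solution deletes weight at least $k$. We remove these configurations by the local ratio method~\cite{BE}, and show that only $2^kn^{O(1)}$ blocks remain. The configuration is a multi-level version of one used by Fiorini, Joret and Schaudt~\cite{FJS}.

The second part is a dynamic program that computes a $2$-approximate solution for every block from the solutions for the blocks one level down. Choosing among the smaller blocks is itself NP-hard, and the hierarchy may have many levels. Approximating each level separately would multiply the ratios.

The third part, the packing lemma, avoids this loss. It pays a factor $2$ only for points that lie outside the blocks of the optimum, and a factor $1$ for the cost already incurred inside these blocks. Every deleted point is therefore doubled once, however deep the hierarchy is.

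Guessing kept vertices was combined with the local ratio method by Lokshtanov et al.~\cite{LMMPPS} to get a $2$-approximation in tournaments; see~\cite{MS} for a deterministic algorithm. The plan of first removing configurations of ratio close to $2$ and then searching a polynomial family appears in work on split graphs~\cite{DFH} and on tournaments~\cite{LW}. The blocks used here and the packing lemma are, as far as we know, new.

\smallskip
\noindent
{\bf Organization of the paper.} Section~\ref{pre} fixes notation and collects known facts. Section~\ref{anchors} defines the blocks and bounds their number. Section~\ref{main} presents the dynamic program and proves the main results, using the packing lemma as a black box. Section~\ref{weights} reproves a theorem from~\cite{ADFH} in the form we need, and Section~\ref{packing} derives the packing lemma from it.

\section{Preliminaries}\label{pre}

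All weights are non-negative rational numbers, and $w(X)$ stands for $\sum_{x\in X}w(x)$. Factors $n^{O(1)}$ in running times include a polynomial dependence on the bit length of the input.

\smallskip
\noindent
{\bf Graph Notation.} The closed neighborhood of a vertex $x$ is denoted by $N[x]$. Two vertices are {\em twins} if they have the same closed neighborhood, and a graph is {\em twin-free} if no two distinct vertices are twins. A {\em cluster graph} is a graph whose components are cliques. Equivalently, it has no induced path on three vertices (no induced $P_3$). A {\em cluster set} of $G$ is a vertex set that induces a cluster graph. Two vertex sets are {\em separated} if they are disjoint and no edge joins them. A {\em hole} is an induced cycle of length at least $4$, and a graph without holes is {\em chordal}.

\smallskip
\noindent
{\bf Dissimilarities.} We solve \UO{} for an arbitrary {\em dissimilarity} $d$ on a set $V$ of $n\geq 2$ points. This is any assignment of rational numbers to the unordered pairs of distinct points. A triple of points is {\em bad} if the largest of its three values occurs only once, and $K\subseteq V$ is {\em ultrametric} if it contains no bad triple. Only the order of the values matters, so we may assume that they are $1,\dots,L$, where $L\leq n^2$. For $0\leq i\leq L$, let $G_i$ be the graph on $V$ whose edges are the pairs with $d(x,y)\leq i$. Thus $G_0$ has no edges and $G_L$ is complete.

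\smallskip
\noindent
{\bf Preliminary Results.} A triple is bad exactly when, for some $i$, precisely two of its values are at most $i$. This gives the following.

\begin{lemma}[folklore]\label{levels}
A set is ultrametric if and only if it is a cluster set of $G_i$ for every $i$.
\end{lemma}

Graphs without induced $4$-cycles have few maximal cliques. We include the short argument.

\begin{lemma}[\cite{Far}]\label{cliques}
Given a graph on $n\geq1$ vertices with no induced $4$-cycle, one can compute in polynomial time a family of at most $n^2$ cliques such that every clique is contained in a member of the family.
\end{lemma}
\begin{proof}
Start with the family $\{\emptyset\}$ and insert the vertices one at a time. When $v$ is inserted, add $v$ to every member all of whose vertices are adjacent to $v$. Further, for every earlier vertex $u$ not adjacent to $v$, create a new member that consists of $v$ and the earlier common neighbors of $u$ and $v$. This is a clique because there is no induced $4$-cycle. At most $1+\binom n2$ members are created in total.

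Consider a clique $D\cup\{v\}$, where $D$ consists of earlier vertices, and let $C\supseteq D$ be an old member. Either $v$ is added to $C$, or some $u\in C$ is not adjacent to $v$. In the second case the member created for $u$ contains $D\cup\{v\}$.
\end{proof}

A metric $\rho$ is a tree metric if and only if it satisfies the {\em four-point condition}~\cite{Bun}: for all distinct $x,y,z,u$, the largest of the sums $\rho(x,y)+\rho(z,u)$, $\rho(x,z)+\rho(y,u)$ and $\rho(x,u)+\rho(y,z)$ occurs at least twice. With one undeletable point this becomes a condition on triples, by a classical transformation (see~\cite{Ban}).

\begin{lemma}\label{farris}
Let $\rho$ be a metric on $V$, let $a\in K\subseteq V$, and define $d(x,y)=\rho(x,y)-\rho(a,x)-\rho(a,y)$ on $V\setminus\{a\}$. Then $\rho$ restricted to $K$ is a tree metric if and only if $K\setminus\{a\}$ is ultrametric for $d$.
\end{lemma}
\begin{proof}
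Subtracting $\rho(a,x)+\rho(a,y)+\rho(a,z)$ from the three sums of $\{a,x,y,z\}$ gives $d(x,y)$, $d(x,z)$ and $d(y,z)$. So this quadruple satisfies the four-point condition exactly when $\{x,y,z\}$ is not bad.

It remains to check a quadruple $x,y,z,u$ in an ultrametric set $K\setminus\{a\}$. Replacing $\rho$ by $d$ shifts its three sums by the same amount. Name the points so that $d(x,y)$ is the smallest of the six values. Then $d(x,z)=d(y,z)$, $d(x,u)=d(y,u)$ and $d(z,u)\leq\max\{d(x,z),d(x,u)\}$. Hence two of the sums equal $d(x,z)+d(x,u)$, and the third is no larger.
\end{proof}

\section{Finding Undeletable Anchors for Every Cluster}\label{anchors}

Let $K$ be the set of points kept by an optimal solution. By Lemma~\ref{levels}, $G_i[K]$ falls apart into cliques, which we think of as the clusters of $K$ at level $i$. We would like to solve each cluster separately, but we do not know the clusters. In this section we enlarge every cluster to a set that can be recovered from a few of its kept points, in such a way that enlarged clusters remain separated. The definitions are relative to a set $U\subseteq V$ of points that are still present.

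\begin{definition}
Two points $x,y\in U$ are {\em $i$-twins} in $U$ if they are twins in $G_j[U]$ for every $j\geq i$. The classes of this equivalence relation are the {\em $i$-classes} of $U$. For $M\subseteq U$, let $[M]_i$ be the union of the $i$-classes that meet $M$.
\end{definition}

\begin{definition}
An {\em $i$-block} of $U$ is a set of the form $[M]_i$, where $M$ is a non-empty clique of $G_i[U]$. We call $M$ a set of {\em anchors} for the block.
\end{definition}

The $0$-blocks are the single points, and if $U\neq\emptyset$ then $U$ is an $L$-block. A cluster of $K$ at level $i$ determines an $i$-block. To specify this block it is enough to give one kept point from each $i$-class that the cluster meets.

\begin{lemma}\label{blocks}
Every $i$-block is a clique of $G_i$. Further, let $i\geq1$, let $Z$ be an $i$-block, let $K\subseteq Z$ be ultrametric, and let $K_1,\dots,K_m$ be the components of $G_{i-1}[K]$. Then the sets $[K_1]_{i-1},\dots,[K_m]_{i-1}$ are $(i-1)$-blocks, they are contained in $Z$, and they are pairwise separated in $G_{i-1}$.
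\end{lemma}
\begin{proof}
In any graph, if $x'$ is a twin of $x$ and $y'$ is a twin of $y$, then $x\in N[y]$ if and only if $x'\in N[y']$. Therefore adding twins turns cliques into cliques and separated sets into separated sets. This proves the first statement. The sets $K_j$ are cliques of $G_{i-1}$ by Lemma~\ref{levels}, and they are pairwise separated, so the sets $[K_j]_{i-1}$ are pairwise separated blocks. Finally, $(i-1)$-twins are also $i$-twins, and $Z$ is a union of $i$-classes. Hence $[K_j]_{i-1}\subseteq Z$.
\end{proof}

A block may need many anchors. The next lemma shows that in this case every solution loses almost half of some configuration.

\begin{lemma}\label{wide}
Let $k\geq1$ and let $M$ be a clique of $G_i[U]$ with $k+1$ points, no two of which are $i$-twins in $U$. In polynomial time one can find non-negative integer weights $c$ on $U$ such that $c(U)=2k+1$ and $c(K)\leq k+1$ for every ultrametric $K\subseteq U$.
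\end{lemma}
\begin{proof}
We split $M$ recursively into single points. To split a set $M'\subseteq M$, take distinct $x,y\in M'$. There are a level $j\geq i$ and a point $z\in U$ that lies in the closed $G_j$-neighborhood of exactly one of $x$ and $y$. Since $M$ is a clique of $G_j$, we have $z\notin M$. Divide $M'$ into the neighbors and the non-neighbors of $z$ in $G_j$, and call $z$ the {\em witness} of this split. Both parts are non-empty, and the witness together with one point from each part induces a $P_3$ in $G_j$.

The recursion forms a binary tree with $k+1$ leaves and $k$ splits. Give weight $1$ to every point of $M$, and add weight $1$ to the witness of every split. The total weight is $2k+1$.

Let $K$ be ultrametric and let $t=|K\cap M|$. If $t=0$ then $c(K)\leq k$. Otherwise exactly $t-1$ splits have a point of $K$ in both parts, and the witnesses of these splits are not in $K$. Thus $c(K)\leq t+k-(t-1)=k+1$.
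\end{proof}

\begin{lemma}\label{family}
There is an algorithm that, given $(V,d,w)$ and an integer $k\geq 1$, runs in time $2^{O(k)}n^{O(1)}$ and outputs a set $U\subseteq V$, a decomposition $w=w_1+w_2$ into non-negative weights, and all blocks of $U$, such that
\begin{enumerate}
\item $w_1(V)\leq(2+\frac1k)\,w_1(V\setminus K)$ for every ultrametric $K\subseteq V$,
\item $w_2$ is zero outside $U$, and
\item for every $i$, the set $U$ has at most $2^kn^2$ $i$-blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $w_1=0$ and $w_2=w$. In each round let $U$ be the set of points with positive $w_2$, and look for a weight function $c$ on $U$ as follows.
\begin{itemize}
\item If some $G_i[U]$ has an induced $4$-cycle, let $c$ be the indicator function of its four points. Any three of them induce a $P_3$, so an ultrametric set contains at most two.
\item Otherwise apply Lemma~\ref{cliques} to every $G_i[U]$. If a clique in the family for level $i$ meets more than $k$ $i$-classes of $U$, take $k+1$ of its points from different classes and let $c$ be given by Lemma~\ref{wide}.
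\end{itemize}
In both cases, extending $c$ by zero, we have $c(V)\leq(2+\frac1k)\,c(V\setminus K)$ for every ultrametric $K\subseteq V$. Move $\lambda c$ from $w_2$ to $w_1$, where $\lambda$ is as large as possible subject to $w_2\geq0$. This preserves property~1 and removes at least one point from $U$, so there are at most $n$ such rounds. Each of them multiplies the common denominator of the weights by at most $n$.

We stop when $U$ is empty or no $c$ is found. Property~2 holds by the definition of $U$. Every set of anchors at level $i$ is contained in one of at most $n^2$ cliques, and each of these cliques meets at most $k$ $i$-classes. The $i$-blocks are exactly the non-empty unions of $i$-classes that meet one such clique. So there are at most $2^kn^2$ of them, and they can be listed.
\end{proof}

The weight $w_1$ is now paid for, whichever points we end up deleting. In the next section we find a $2$-approximate solution for $w_2$.

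\section{Approximation Algorithm for Ultrametric and Tree Metric Outliers}\label{main}

Suppose that we have solved all blocks at level $i-1$ and want to solve a block $Z$ at level $i$. We have a list of ultrametric subsets of $Z$, and we need to put together pieces of them that are separated in $G_{i-1}$. We state this as an intermediate problem. Given a graph $G$ and a list $\mathcal F$ of vertex sets, a {\em packing} is a cluster set $P$ of $G$ such that every component of $G[P]$ is contained in a member of $\mathcal F$.

\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
{\sc Cluster Packing}\\
{\bf Input:} A graph $G$, vertex weights $w$, and a non-empty list $\mathcal F$ of subsets of $V(G)$.\\
{\bf Task:} Find a packing $P$ such that
\[
w(P)\ \geq\ \sum_{j=1}^m w(F_j)-w\Bigl(V(G)\setminus\bigcup_{j=1}^m Z_j\Bigr)
\]
for all pairwise separated cliques $Z_1,\dots,Z_m$ of $G$ and all $F_1,\dots,F_m\in\mathcal F$ with $F_j\subseteq Z_j$.
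}}
\medskip

The point of this guarantee is that the vertices of $Z_j\setminus F_j$ are not subtracted. They have been paid for inside $Z_j$, and we cannot afford to pay for them again.

\begin{lemma}\label{pack}
Every instance of {\sc Cluster Packing} has a solution, and one can be found in time polynomial in the size of the instance.
\end{lemma}

We prove Lemma~\ref{pack} in Section~\ref{packing}. With it in hand the dynamic program is short.

\begin{lemma}\label{dp}
Given a non-empty set $U\subseteq V$, weights $w$ on $U$, and the list of all blocks of $U$, one can find an ultrametric set $F\subseteq U$ such that $w(U\setminus F)\leq2w(U\setminus K)$ for every ultrametric $K\subseteq U$. The running time is polynomial in the size of the input, including the list.
\end{lemma}
\begin{proof}
For $i=0,1,\dots,L$ and every $i$-block $Z$ we compute an ultrametric set $F_i(Z)\subseteq Z$ such that
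\begin{equation}\label{inv}
w(F_i(Z))\geq2w(K)-w(Z)\qquad\text{for every ultrametric }K\subseteq Z.
\end{equation}
For $i=L$ and $Z=U$ this is the inequality in the lemma. For $i=0$ the block is a single point, and we take $F_0(Z)=Z$.

Let $i\geq1$. Apply Lemma~\ref{pack} to the graph $G_{i-1}[Z]$ and the list of the sets $F_{i-1}(Z')$, where $Z'$ ranges over the $(i-1)$-blocks contained in $Z$. The list is non-empty, since every $(i-1)$-class inside $Z$ is such a block. Let $F_i(Z)$ be the packing $P$ that is returned.

We first check that $P$ is ultrametric. A triple inside one component of $G_{i-1}[P]$ lies in a member of the list, so it is not bad. In any other triple, at least two of the three pairs join different components. These pairs have value exactly $i$, and no pair has a larger value, because $Z$ is a clique of $G_i$. So this triple is not bad either.

Now let $K\subseteq Z$ be ultrametric, let $K_1,\dots,K_m$ be the components of $G_{i-1}[K]$, and put $Z_j=[K_j]_{i-1}$. By Lemma~\ref{blocks} the sets $Z_j$ are $(i-1)$-blocks contained in $Z$, and they are pairwise separated cliques of $G_{i-1}$. The guarantee of {\sc Cluster Packing} and the induction hypothesis give
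\begin{align}
w(P)&\geq\sum_j w(F_{i-1}(Z_j))-w\Bigl(Z\setminus\bigcup_jZ_j\Bigr)\notag\\
&\geq\sum_j\bigl(2w(K_j)-w(Z_j)\bigr)-w\Bigl(Z\setminus\bigcup_jZ_j\Bigr)=2w(K)-w(Z).\label{compose}
\end{align}
This proves~\eqref{inv}. The algorithm calls Lemma~\ref{pack} at most once for each block at each level, always with the weights $w$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
For every integer $k\geq1$ there are deterministic $(2+\frac1k)$-approximation algorithms for \UO{} and for \TMO{} that run in time $2^{O(k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
For \UO{}, run the algorithm of Lemma~\ref{family}, and then the algorithm of Lemma~\ref{dp} on $U$ with the weights $w_2$. Let $F$ be the result, where $F=\emptyset$ if $U=\emptyset$, and output $V\setminus F$ as the set of outliers. For every ultrametric $K\subseteq V$ the set $K\cap U$ is ultrametric as well, and hence
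\[
w(V\setminus F)\leq w_1(V)+w_2(U\setminus F)\leq\Bigl(2+\frac1k\Bigr)w_1(V\setminus K)+2w_2(U\setminus K)\leq\Bigl(2+\frac1k\Bigr)w(V\setminus K).
\]
There are at most $2^kn^2$ blocks on each of at most $n^2+1$ levels, which gives the running time.

For \TMO{} we may assume $n\geq4$, since otherwise nothing has to be deleted. Try every point $a$ as an anchor, run the algorithm for \UO{} on the dissimilarity of Lemma~\ref{farris}, and return the lightest set of outliers found. By Lemma~\ref{farris} every run produces a feasible solution. Some optimal solution keeps a point $a$, and the run for this $a$ has the claimed ratio.
\end{proof}

Taking $k=\lceil1/\varepsilon\rceil$ or $k=\lceil\log n\rceil$ gives the bounds stated in the introduction. The matching lower bound is due to~\cite{SWW}, and can be seen as follows. Given a graph $\Gamma$ on $n$ vertices, take its vertices and $n+1$ extra points, all of weight $1$. Let the distance be $3$ on the edges of $\Gamma$ and $2$ on all other pairs. Deleting a vertex cover leaves a uniform metric, which is both an ultrametric and a tree metric. Conversely, a solution with fewer than $n$ outliers keeps two extra points $a$ and $b$. If it also kept both ends of an edge $uv$, then $\{a,u,v\}$ would be bad and $\{a,b,u,v\}$ would violate the four-point condition. So every solution yields a vertex cover that is no larger. Thus a ratio $2-\varepsilon$ for either problem gives the same ratio for {\sc Vertex Cover}, which is impossible in polynomial time under the Unique Games Conjecture~\cite{KR}, and by~\cite{OAI} unless $\mathrm P=\mathrm{NP}$.

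\smallskip
\noindent
{\bf Agreement subtrees.} Let $T_1,\dots,T_t$ be trees of arbitrary degrees on the same leaf set $V$, either all rooted or all unrooted. A set $K\subseteq V$ is an {\em agreement set} if the subtrees spanned by $K$ are identical after vertices that do not branch are suppressed. Here two anchors per block are always enough, as in the exact algorithm of Bryant~\cite{Bry}. So Section~\ref{anchors} is not needed, and we get the ratio $2$ exactly.

\begin{theorem}\label{thm:mast}
Given trees $T_1,\dots,T_t$ and leaf weights $w$, one can find in polynomial time an agreement set $F$ with $w(V\setminus F)\leq2w(V\setminus K)$ for every agreement set $K$.
\end{theorem}
\begin{proof}
In the unrooted case, try every leaf as a kept leaf and root all the trees there. So assume that the trees are rooted, and write $\lca_s$ for the lowest common ancestor in $T_s$. For a non-empty set $K$, let $Z(K)$ be the set of leaves that descend from $\lca_s(K)$ in every $T_s$. Note that $\lca_s(Z(K))=\lca_s(K)$. The {\em blocks} are now the sets $Z(\{a,b\})$ with $a,b\in V$, possibly equal. If $K$ is a non-empty agreement set then $Z(K)$ is a block: when $|K|\geq2$, take $a$ and $b$ below different children of the root of the common subtree.

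In order of increasing size, we compute for every block $Z$ an agreement set $F(Z)\subseteq Z$ with $w(F(Z))\geq2w(K)-w(Z)$ for every agreement set $K\subseteq Z$. The heaviest of these sets is the output. If $|Z|=1$ we take $F(Z)=Z$.

Otherwise let $G$ be the graph on $Z$ that joins two leaves if, for some $s$, they descend from the same child of $\lca_s(Z)$. Call a block $Z'\subseteq Z$ {\em narrow} if for every $s$ it descends from a single child of $\lca_s(Z)$. Narrow blocks are proper subsets of $Z$ and cliques of $G$, and single leaves are narrow. Apply Lemma~\ref{pack} to $G$ and the list of the sets $F(Z')$ with $Z'$ narrow, and let $P$ be the result. Every component of $G[P]$ is an agreement set that lies below one child of $\lca_s(Z)$ for each $s$, and different components lie below different children. Hence $P$ is an agreement set. Let $F(Z)$ be the heaviest among $P$ and the sets $F(Z')$ for blocks $Z'\subsetneq Z$.

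Let $K\subseteq Z$ be a non-empty agreement set; for the empty set there is nothing to prove. We have $Z(K)\subseteq Z$. If $Z(K)\neq Z$, then $F(Z(K))$ already satisfies the required inequality. Otherwise $\lca_s(K)=\lca_s(Z)$ for every $s$. Let $K_1,\dots,K_m$ be the leaf sets below the children of the root of the common subtree of $K$. The blocks $Z_j=Z(K_j)$ are narrow and pairwise separated in $G$. So the calculation~\eqref{compose} applies, and $w(P)\geq2w(K)-w(Z)$.
\end{proof}

The reduction from {\sc Vertex Cover} works here too. Use the vertices of $\Gamma$ and $n+1$ extra points as leaves. Take the star on these leaves and, for each edge $uv$, the tree obtained from the star by giving $u$ and $v$ a new common parent. A set that contains two extra leaves is an agreement set exactly when it contains no edge of $\Gamma$.

Theorems~\ref{thm:main} and~\ref{thm:mast} now depend only on Lemma~\ref{pack}, which is the subject of the last two sections.

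\section{Local Weight Theorem for Cluster Sets}\label{weights}

The following theorem is the core of the algorithm of Aprile, Drescher, Fiorini and Huynh for {\sc Cluster Vertex Deletion}. Both the statement and the argument are theirs. We include a proof to keep the paper self-contained.

\begin{theorem}[\cite{ADFH}]\label{thm:local}
Let $G$ be a twin-free graph on $n$ vertices and let $v_0\in V(G)$. In polynomial time one can find a non-zero function $c:V(G)\to\{0,1,\dots,n^{O(1)}\}$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $2c(S)\leq c(V(G))$ for every cluster set $S$.
\item[(b)] $2c(S)\leq c(V(G))+1$ for every cluster set $S$, and $c(x)\geq1$ for every $x\in N[v_0]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $H=N[v_0]$. Choose one representative from every twin class of $G[H]$, with $v_0$ among them. The representatives induce a twin-free graph. Let $R$ be the graph induced by the representatives other than $v_0$. Observe that a cluster set that contains $v_0$ meets $R$ in a clique.

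Suppose first that $R$ contains a hole, or two separated induced copies of $P_3$. Let $m\geq4$ be the number of vertices of this subgraph. Give them weight $1$ and give $v_0$ weight $m-4$. A cluster set that contains $v_0$ contains at most two of the $m$ vertices, and every cluster set misses at least two of them. So every cluster set has weight at most $m-2$, which is half of the total, and (a) holds. From now on we assume that $R$ contains neither subgraph, and we prove~(b).

\smallskip
\noindent
{\em Weights on the representatives.} If $R$ is empty, set $c(v_0)=1$. Otherwise $R$ is chordal, so its maximal cliques are the nodes of a tree in which the cliques containing any fixed vertex form a subtree~\cite{Gav}. For each induced $P_3$ of $R$, the cliques that meet it form a subtree. No two induced copies of $P_3$ are separated, so these subtrees pairwise intersect, and therefore they have a common node. Thus there is a maximal clique $Q$ of $R$ such that $R-Q$ is a cluster graph. We can find it by testing all maximal cliques of $R$.

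Let $C$ be a component of $R-Q$. The neighborhoods in $Q$ of the vertices of $C$ are nested, since $R$ has no induced $4$-cycle, and they are distinct, since there are no twins. Order $C$ by increasing neighborhood in $Q$. For $v\in Q$, let $S_v$ consist of $v$ and, from every component $C$ that has a vertex not adjacent to $v$, the last such vertex. The sets $S_v$ are independent and have three further properties.
\begin{itemize}
\item Every $S_v$ has at least two vertices, because $v$ is not a twin of $v_0$.
\item The sets $S_v$ cover $R$. Indeed, let $u\in C$. If $u$ has a successor $u^+$ in $C$, then $u\in S_v$ for any $v\in Q$ adjacent to $u^+$ and not to $u$. If $u$ is last in $C$, then $u\in S_v$ for any $v\in Q$ not adjacent to $u$, and such a $v$ exists because $Q$ is maximal.
\item For distinct $v,v'\in Q$, the set $S_v\cup S_{v'}$ contains an induced $P_3$. Indeed, since $v$ and $v'$ are not twins, we may assume that some $u$ in a component $C$ is adjacent to $v'$ and not to $v$. The vertex $u^*$ of $C\cap S_v$ comes no earlier than $u$, so it is adjacent to $v'$. Then $u^*v'v$ is an induced path.
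\end{itemize}
For $u\in V(R)$, let $c(u)\geq1$ be the number of sets $S_v$ that contain $u$. Put $q=|Q|$ and $\sigma=c(V(R))\geq2q$, and let $c(v_0)=\sigma-2q+1\geq1$. The total weight is $2\sigma-2q+1$.

A clique of $R$ meets each $S_v$ at most once, so a cluster set that contains $v_0$ has weight at most $c(v_0)+q=\sigma-q+1$. A cluster set that avoids $v_0$ fully contains at most one of the sets $S_v$, so it has weight at most $\sigma-(q-1)$. Hence the inequality in (b) holds, with all other vertices having weight zero.

\smallskip
\noindent
{\em Weights on the rest of $H$.} We grow a set $X$ from $H$ to $V(G)$, one vertex at a time. We maintain that $c$ is zero outside $X$, that the inequality in (b) holds, and that every class of vertices of $H$ that are twins in $G[X]$ has exactly one vertex of positive weight, its representative. This is true for $X=H$.

Let $z$ be the next vertex, and suppose that $s$ of the classes contain both neighbors and non-neighbors of $z$. Each of them breaks into two parts. In the part that does not contain the old representative $u$, choose a new representative $u'$ and give it weight $1$. Give $z$ weight $s$. The total weight grows by $2s$, so it suffices to show that the maximum weight of a cluster set grows by at most $s$.

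This is clear for cluster sets that avoid $z$. Let $S$ be a cluster set with $z\in S$. For each broken class, $\{u,u',z\}$ induces a $P_3$, so $S$ does not contain both $u$ and $u'$. In $S\cap X$ replace every new representative $u'$ by the corresponding $u$. Since $u$ and $u'$ are twins in $G[X]$, the result is a cluster set. Since $c(u)\geq1$, its old weight is at least the new weight of $S\cap X$. Adding $z$ contributes $s$ more, as required.

When $X=V(G)$, all classes are single vertices because $G$ is twin-free. So $c\geq1$ on $H$, and (b) holds. All weights are $O(n^2)$.
\end{proof}

\section{{\sc Cluster Packing} in Polynomial Time}\label{packing}

The algorithm of~\cite{ADFH} alternates between subtracting the weights of Theorem~\ref{thm:local} and merging twins. For {\sc Cluster Packing}, two twins need not lie in a common member of the list, so a merged vertex has no single weight. We let the value of a vertex depend on the member of the list that its cluster uses.

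\begin{definition}
A {\em profit instance} consists of a graph $G$, a non-empty finite set $\mathcal F$ of {\em modes}, and a rational number $p(x,f)\geq0$ for every vertex $x$ and mode $f$. Put $\best(x)=\max_fp(x,f)$. A {\em solution} is a cluster set $S$ together with a mode for each component of $G[S]$. If $f_x$ denotes the mode of the component containing $x$, then the {\em profit} and the {\em merit} of the solution are
\[
\sum_{x\in S}p(x,f_x)\qquad\text{and}\qquad\sum_{x\in S}p(x,f_x)-\sum_{x\notin S}\best(x).
\]
\end{definition}

Removing a vertex from a solution, and leaving the modes unchanged, gives a solution again.

\begin{lemma}\label{merit}
There is a polynomial time algorithm that, given a profit instance, finds a solution whose profit is at least the merit of every solution.
\end{lemma}
\begin{proof}
Let $\mu$ be the maximum merit. The algorithm is recursive, and returns the empty solution if $G$ has no vertices. Otherwise it applies the first of the following steps that is applicable.

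\smallskip
\noindent
{\em Step 1: some vertex $x$ has $\best(x)=0$.} Delete $x$ and recurse. The vertex contributes nothing to any profit or merit, so $\mu$ is unchanged.

\smallskip
\noindent
{\em Step 2: two distinct vertices $x$ and $y$ are twins.} Replace them by one vertex $z$ with the same other neighbors and with $p(z,f)=p(x,f)+p(y,f)$ for all $f$, and recurse. Replacing $z$ by $x$ and $y$ turns a solution of the new instance into a solution of the old one with the same profit. So it suffices to show that the maximum merit does not decrease.

If a solution contains exactly one of $x$ and $y$, then we can add the other to the same component without lowering the merit. A solution that contains both has the same merit in the new instance. A solution that contains neither has at least the same merit there, because $\best(z)\leq\best(x)+\best(y)$.

\smallskip
\noindent
{\em Step 3: $G$ is twin-free and $\best(x)>0$ for all $x$.} Choose any vertex $v_0$ and let $c$ be given by Theorem~\ref{thm:local}. Let $\delta=0$ in case (a) and $\delta=1$ in case (b). Define
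\[
\lambda=\min_{x:\,c(x)>0}\frac{\best(x)}{c(x)},\qquad p'(x,f)=\max\{0,\ p(x,f)-\lambda c(x)\}.
\]
Then $\best'(x)=\best(x)-\lambda c(x)$ for every $x$. Passing from $p$ to $p'$ lowers the merit of a solution with vertex set $S$ by at most
\[
\lambda c(S)-\lambda c(V(G)\setminus S)=\lambda\bigl(2c(S)-c(V(G))\bigr)\leq\lambda\delta.
\]
So the recursive call on $p'$ returns a solution $S$ whose $p'$-profit is at least $\mu-\lambda\delta$.

Remove from $S$ all vertices $x$ with $p'(x,f_x)=0$. This does not change the $p'$-profit, and every remaining vertex satisfies $p(x,f_x)=p'(x,f_x)+\lambda c(x)$. Hence the $p$-profit of $S$ is now at least
\[
\mu-\lambda\delta+\lambda c(S).
\]
If $\delta=0$, return $S$. If $\delta=1$ and $S$ meets $N[v_0]$, then $c(S)\geq1$, and again we return $S$. Otherwise $S$ is disjoint from $N[v_0]$, and we add $v_0$ as a new component with its best mode. This raises the profit by $\best(v_0)\geq\lambda c(v_0)\geq\lambda$. In every case the profit is at least $\mu$.

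\smallskip
For the running time, let $n=|V(G)|$. Steps 1 and 2 reduce the number of vertices, and Step 3 is always followed by Step 1, by the choice of $\lambda$. So there are at most $2n$ steps. No number exceeds the initial value of $\sum_x\best(x)$, and each step multiplies the common denominator by at most $n^{O(1)}$. Thus all numbers have polynomial length.
\end{proof}

It remains to deduce the packing lemma, which we repeat.

\smallskip
\noindent
{\bf Lemma~\ref{pack}.} {\em Every instance of {\sc Cluster Packing} has a solution, and one can be found in time polynomial in the size of the instance.}

\begin{proof}
Use the members of $\mathcal F$ as modes. Set $p(x,F)=w(x)$ if $x\in F$, and $p(x,F)=0$ otherwise. Let $S$ be the solution found by Lemma~\ref{merit}, and let $P$ be the set of vertices of $S$ that belong to the mode of their own component. Then $P$ is a packing, and $w(P)$ equals the profit of $S$.

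Let $Z_1,\dots,Z_m$ be pairwise separated cliques, and let $F_j\in\mathcal F$ satisfy $F_j\subseteq Z_j$. The cluster set $\bigcup_jZ_j$, with the mode $F_j$ on $Z_j$, is a solution of profit $\sum_jw(F_j)$. Since $\best(x)\leq w(x)$ for every $x$, its merit is at least $\sum_jw(F_j)-w(V(G)\setminus\bigcup_jZ_j)$. By Lemma~\ref{merit}, $w(P)$ is at least this merit.
\end{proof}

With Lemma~\ref{pack} established, Theorems~\ref{thm:main} and~\ref{thm:mast} are proved.

\end{document}
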